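\documentclass[preprint,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\alg}{\mathbf}
\newcommand{\class}{\mathsf}
\newcommand{\e}{\mathsf{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\up}[1]{\lceil #1 \rceil}
\newcommand{\dn}[1]{\lfloor #1 \rfloor}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\lo}{\mathsf{lo}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{theoremC*}{Theorem C}
\newtheorem*{theoremD*}{Theorem D}

\begin{document}

\begin{frontmatter}

\title{Continuum many minimal varieties of integral residuated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

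\begin{abstract}
The two-element algebra and the negative cone of the integers generate minimal varieties of commutative integral residuated lattices, and Hor\v{c}\'{i}k proved that these are the only semilinear ones. We show that without semilinearity there are continuum many. Each real number $\lambda \in (0,1/2]$ yields one, generated by a simple distributive algebra whose universe is a sector of the plane. This variety is finitely based if and only if $\lambda$ is algebraic. There are also continuum many non-commutative integral minimal varieties. The same construction shows that it is undecidable whether a finite set of equations holds in some non-trivial commutative integral residuated lattice, and that some non-trivial finitely based variety of these algebras has no non-trivial subvariety with a decidable equational theory.
\end{abstract}

\end{frontmatter}

\section{Introduction}

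By a theorem of Weinberg~\cite{weinberg}, the integers generate the only minimal variety of lattice-ordered groups ($\ell$-groups). Residuated lattices, which generalize $\ell$-groups, have many more. The problem of counting their minimal varieties, which correspond to maximal consistent substructural logics, goes back at least to the survey of Jipsen and Tsinakis~\cite{jt}. In this paper we solve it for \emph{integral} residuated lattices, that is, for logics with the weakening rule.

Galatos~\cite{galatos} answered \cite[Problem~8.6]{jt} by constructing continuum many minimal varieties of idempotent residuated lattices. He also showed that there are only two commutative idempotent minimal varieties and only two cancellative ones. Hor\v{c}\'{i}k~\cite{horcik} then solved \cite[Problems~17--19, p.~437]{gjko}. He found continuum many commutative minimal varieties, and continuum many integral ones in the signature with an additional constant. Without this constant, he proved that exactly two commutative integral minimal varieties are semilinear, i.e.\ generated by chains. Their generators are the two-element algebra $\alg{2}$ and the negative cone $\Z^{-}$ of the integers. These results leave the general integral case undecided. To our knowledge, no third integral minimal variety has been found, commutative or otherwise.

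The usual proofs of minimality, as in~\cite{galatos}, rely on a term which sends every element other than the unit to the least element. This method is of no help here, since a non-trivial integral residuated lattice with a least element has $\alg{2}$ as a subalgebra. Likewise, a non-trivial integral cancellative one has $\Z^{-}$ as a subalgebra. In a third minimal variety, every element other than the unit must therefore generate an algebra which is unbounded and not cancellative. We achieve this by making cancellation fail in the same way at every scale.

\subsection*{Preliminaries}

An \emph{integral residuated lattice} is a lattice equipped with a monoid structure whose unit $\e$ is the top element, and with operations $\backslash$ and $/$ such that
\begin{align*}
  ab \leq c \iff b \leq a \backslash c \iff a \leq c / b.
\end{align*}
There is no constant other than $\e$ in the signature. If multiplication is commutative, we write $a \to c$ for $a \backslash c = c / a$ and call the algebra a \emph{CIRL}. We shall freely use the facts that $a \to b$ is antitone in $a$, that $b \leq a \to b$, that $\e \to b = b$, and that $a \to b = \e$ exactly when $a \leq b$. A CIRL is \emph{cancellative} if it satisfies $x \to xy \approx y$. Inequalities between terms count as equations. A variety is \emph{minimal} if it is non-trivial and has no non-trivial proper subvariety. We refer to~\cite{gjko} for further background.

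The negative cone of an Abelian $\ell$-group is a cancellative CIRL. In additive notation its product is $a + b$, its unit is $0$, and $a \to b = 0 \wedge (b - a)$. The negative cone of the reals is denoted $\R^{-}$.

\subsection*{Main results}

For $\lambda \in (0,1/2]$ let $\alg{A}_{\lambda}$ be the sector $\{ \pair{a}{s} \in \R^{2} \mid \lambda a \leq s \leq 0 \}$ with the componentwise lattice operations, the unit $\pair{0}{0}$, and
\begin{align*}
  \pair{a}{s} \cdot \pair{b}{t} & := \pair{a + b}{\max (s + b,\ a + t,\ \lambda (a + b))}, \\
  \pair{a}{s} \to \pair{b}{t} & := \pair{\min (0,\ b - a,\ t - s)}{\min (0,\ t - a)}.
\end{align*}
Let $\class{V}_{\lambda}$ be the variety generated by $\alg{A}_{\lambda}$.

\begin{theoremA*}[cf.\ Theorems~\ref{thm: minimal} and~\ref{thm: noncommutative}]
The varieties $\class{V}_{\lambda}$ are pairwise distinct minimal varieties of distributive CIRLs. There are also continuum many non-commutative minimal varieties of integral residuated lattices.
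\end{theoremA*}

The existence of at least one new minimal variety can be seen from a single equation: $\alg{A}_{1/2}$ satisfies $(x^{2} \to x^{4}) \to x^{2} \approx x \to x^{2}$, while $\alg{2}$ and $\Z^{-}$ do not. Infinitely many of the new varieties have a finite axiomatization.

\begin{theoremB*}[cf.\ Theorem~\ref{thm: finite basis}]
$\class{V}_{\lambda}$ is finitely based if and only if $\lambda$ is algebraic.
\end{theoremB*}

Every non-trivial variety contains a minimal one. Hor\v{c}\'{i}k's theorem thus allows us to decide whether a finite set of equations has a non-trivial model among semilinear CIRLs, by testing it in $\alg{2}$ and $\Z^{-}$. No description of the minimal varieties of CIRLs can provide such a test in general.

\begin{theoremC*}[cf.\ Theorem~\ref{thm: undecidable}]
It is undecidable whether a finite set of equations holds in some non-trivial CIRL.
\end{theoremC*}

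\begin{theoremD*}[cf.\ Theorem~\ref{thm: essentially undecidable}]
There is a non-trivial finitely based variety of CIRLs all of whose non-trivial subvarieties have undecidable equational theories.
\end{theoremD*}

It also follows that no algorithm decides whether a finitely axiomatized extension of the logic $\mathbf{FL}_{\mathbf{ew}}$ is classical logic (Theorem~\ref{thm: classical}). Theorem~C is a counterpart of Thomason's theorem that consistency is undecidable for bimodal logics~\cite{thomason}. Its proof uses tilings of the plane, which have been applied to other decision problems about residuated lattices, for instance in~\cite{gjkr}.

\subsection*{Truncated Nagata products}

All of these results come from one construction. Given a CIRL $\alg{B}$, we multiply pairs of its elements like dual numbers, $\pair{a}{s} \pair{b}{t} = \pair{ab}{sb \vee at}$. This multiplication and its residual are those of the Nagata product of P\v{r}enosil and Tsinakis~\cite{pt}, which generalizes a construction of Tsinakis and Wille~\cite{tw}. We add a truncation: the second coordinate may not drop below $\alpha(a)$, where $\alpha$ is a suitable map on $\alg{B}$.

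The result is a nuclear preimage of $\alg{B}$ in the sense of P\v{r}enosil~\cite{prenosil}, meaning that $\alg{B}$ is recovered as the image of a nucleus. In~\cite{prenosil} such preimages serve to gain cancellativity, while here the truncation destroys it: the square of a pair depends on its first coordinate only. If $\alg{B}$ is cancellative, this makes the nucleus definable by a term. In the cases which concern us, $\alpha$ becomes definable too. We can thus simulate additional unary operations without enlarging the signature. Multiplication by $\lambda$ on $\R^{-}$ leads to Theorems~A and~B, and translations of functions on $\Z^{2}$ lead to Theorems~C and~D.

\section{Truncated Nagata products}

In this section $\alg{B}$ is an arbitrary CIRL. We define the construction and compute a few of its term operations.

\begin{definition}
A map $\alpha\colon B \to B$ is \emph{admissible} if for all $a, b \in B$
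\begin{align*}
  \alpha(ab) & = \alpha(a) \alpha(b), & \alpha(a \vee b) & = \alpha(a) \vee \alpha(b), & a & \leq \alpha(a^{2}).
\end{align*}
\end{definition}

An admissible map is isotone, so $a \leq \alpha(a^{2}) \leq \alpha(a)$. Fix a non-empty tuple $\alpha = \langle \alpha_{1}, \dots, \alpha_{k} \rangle$ of admissible maps. The \emph{truncated Nagata product} $\alg{B}[\alpha]$ has the universe
\begin{align*}
  \{ \pair{a}{s} \in B \times B^{k} \mid \alpha_{i}(a) \leq s_{i} \text{ for } 1 \leq i \leq k \}.
\end{align*}
Since each $\alpha_{i}$ preserves binary joins, this is a sublattice of $\alg{B}^{k+1}$. The remaining operations are
\begin{align*}
  \pair{a}{s} \cdot \pair{b}{t} & := \pair{ab}{(s_{i} b \vee a t_{i} \vee \alpha_{i}(ab))_{i}}, \\
  \pair{a}{s} \to \pair{b}{t} & := \pair{(a \to b) \wedge \textstyle\bigwedge_{i} (s_{i} \to t_{i})}{(a \to t_{i})_{i}}.
\end{align*}
The largest and the smallest element with first coordinate $a$ will be denoted
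\begin{align*}
  \up{a} & := \pair{a}{(\e, \dots, \e)}, & \dn{a} & := \pair{a}{(\alpha_{1}(a), \dots, \alpha_{k}(a))}.
\end{align*}

\begin{fact} \label{fact: cirl}
$\alg{B}[\alpha]$ is a CIRL with unit $\up{\e}$. It is distributive if $\alg{B}$ is.
\end{fact}

\begin{proof}
Multiplication is clearly well defined and commutative. The top element $\up{\e}$ is its unit because $a \leq \alpha_{i}(a) \leq s_{i}$ for each element $\pair{a}{s}$. Since $\alpha_{i}(ab) c \leq \alpha_{i}(ab) \alpha_{i}(c) = \alpha_{i}(abc)$, we have
\begin{align*}
  (\pair{a}{s} \pair{b}{t}) \pair{c}{u} = \pair{abc}{(s_{i} bc \vee a t_{i} c \vee ab u_{i} \vee \alpha_{i}(abc))_{i}}.
\end{align*}
The right-hand side is symmetric in the three factors, which proves associativity.

If $c \leq a \to b$, then $a \alpha_{i}(c) \leq \alpha_{i}(ac) \leq \alpha_{i}(b) \leq t_{i}$, so $\alpha_{i}(c) \leq a \to t_{i}$. Hence $\pair{a}{s} \to \pair{b}{t}$ lies in $\alg{B}[\alpha]$. Finally, $\pair{a}{s} \pair{c}{u} \leq \pair{b}{t}$ means that $ac \leq b$, $s_{i} c \leq t_{i}$, $a u_{i} \leq t_{i}$, and $\alpha_{i}(ac) \leq t_{i}$ for each $i$. The last condition follows from the first, and the first three say that $\pair{c}{u} \leq \pair{a}{s} \to \pair{b}{t}$.
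\end{proof}

The following two terms will be used throughout the paper:
\begin{align*}
  \gamma(x) & := x \to x^{2}, & \delta(x) & := \gamma(x) \to x.
\end{align*}

\begin{lemma} \label{lemma: computations}
Let $\alg{B}$ be cancellative, let $x = \pair{a}{s} \in \alg{B}[\alpha]$, and let $b \in B$. Then
\begin{enumerate}[(i)]
\item $\dn{b} \leq x$ if and only if $b \leq a$,
\item $\up{a} \to \up{b} = \up{a \to b}$,
\item $x^{n} = \dn{a^{n}}$ for each $n \geq 2$,
\item $\gamma(x) = \up{a}$ and $\delta(x) = \up{s_{1} \wedge \dots \wedge s_{k}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claims (i) and (ii) are immediate from the definitions. Claim (iii) holds for $n = 2$ because $s_{i} a \leq a \leq \alpha_{i}(a^{2})$. The inductive step $\dn{a^{n}} \cdot x = \dn{a^{n+1}}$ holds because $\alpha_{i}(a^{n}) a \leq \alpha_{i}(a^{n+1})$ and $a^{n} s_{i} \leq a^{n} \leq \alpha_{i}(a^{2n}) \leq \alpha_{i}(a^{n+1})$.

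For (iv), cancellativity gives $a \to a^{2} = a$. Moreover, $a \leq \alpha_{i}(a^{2}) \leq s_{i} \to \alpha_{i}(a^{2})$ and $a \to \alpha_{i}(a^{2}) = \e$. Thus $x \to \dn{a^{2}} = \up{a}$. The formula for $\delta(x) = \up{a} \to \pair{a}{s}$ follows from $a \leq s_{i}$.
\end{proof}

In particular, for cancellative $\alg{B}$ the term $\gamma$ defines a nucleus on $\alg{B}[\alpha]$, i.e.\ a closure operator with $\gamma(x) \gamma(y) \leq \gamma(xy)$. Its closed elements, multiplied by $\gamma(xy)$, form a copy of $\alg{B}$.

\section{Minimal varieties from the negative reals}

For $\lambda \in (0,1/2]$ the map $a \mapsto \lambda a$ is admissible on $\R^{-}$, and the corresponding truncated Nagata product is the algebra $\alg{A}_{\lambda}$ of the introduction. It is therefore a distributive CIRL. It is also simple, since by Lemma~\ref{lemma: computations} every element lies above some power of any given element other than the unit.

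To prove that $\class{V}_{\lambda}$ is minimal, we use two evident properties of the operations of $\alg{A}_{\lambda}$. They are continuous, and they are homogeneous: for each real $r \geq 0$ the \emph{scaling} $\pair{a}{s} \mapsto \pair{ra}{rs}$ is an endomorphism. We also need one more term:
\begin{align*}
  \mu(x) := \delta(x^{2}) \to \delta(x^{3}).
\end{align*}

\begin{lemma} \label{lemma: coordinates}
Let $x = \pair{a}{s} \in \alg{A}_{\lambda}$. Then $\gamma(x) = \up{a}$, $\delta(x) = \up{s}$, $\mu(x) = \up{\lambda a}$, and $x = (\up{s} \to \up{a}) \cdot \up{s}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma: computations} gives the first two equalities, as well as $\mu(x) = \up{2 \lambda a} \to \up{3 \lambda a} = \up{\lambda a}$. We have $a \leq 2 \lambda a \leq 2s$, so $a - s \leq s \leq 0$. Therefore
\begin{equation*}
  (\up{s} \to \up{a}) \cdot \up{s} = \up{a - s} \cdot \up{s} = \pair{a}{\max (s,\ a - s,\ \lambda a)} = \pair{a}{s}. \qedhere
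\end{equation*}
\end{proof}

\begin{lemma} \label{lemma: dense}
The subalgebra of $\alg{A}_{\lambda}$ generated by $\up{-1}$ is topologically dense in $\alg{A}_{\lambda}$.
\end{lemma}

\begin{proof}
Call this subalgebra $\alg{S}$ and let $X := \{ a \in \R^{-} \mid \up{a} \in S \}$. The set $X$ contains $-1$. It is closed under addition and under multiplication by $\lambda$, because $\gamma(\up{a} \cdot \up{b}) = \up{a + b}$ and $\mu(\up{a}) = \up{\lambda a}$. It thus contains $-m \lambda^{n}$ for all positive integers $m$ and $n$, so it is dense in $\R^{-}$. By the last equality of Lemma~\ref{lemma: coordinates}, $S$ contains $A_{\lambda} \cap X^{2}$. This set is dense in the sector $A_{\lambda}$, which is the closure of its interior.
\end{proof}

\begin{theorem} \label{thm: minimal}
The varieties $\class{V}_{\lambda}$ for $\lambda \in (0,1/2]$ are minimal and pairwise distinct. Hence there are exactly $2^{\aleph_{0}}$ minimal varieties of (distributive) CIRLs.
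\end{theorem}

\begin{proof}
A proper subvariety $\class{W}$ of $\class{V}_{\lambda}$ satisfies some equation $u \approx v$ which fails in $\alg{A}_{\lambda}$. This equation is equivalent to $t \approx \e$, where $t(x_{1}, \dots, x_{n}) := (u \to v) (v \to u)$. By continuity and Lemma~\ref{lemma: dense}, it fails at a tuple of the form $p_{1}(\up{-1}), \dots, p_{n}(\up{-1})$ for some unary terms $p_{i}$. Let
\begin{align*}
  w(x) := t(p_{1}(\gamma(x)), \dots, p_{n}(\gamma(x))).
\end{align*}
Then $w(\up{-1})$ is not the unit. The unit is the only element with first coordinate $0$, so the first coordinate of $w(\up{-1})$ is $-c$ for some $c > 0$.

Now take any $x = \pair{a}{s} \in \alg{A}_{\lambda}$. Scaling by $-a$ sends $\up{-1}$ to $\up{a} = \gamma(x)$, and hence it sends $w(\up{-1})$ to $w(x)$. The first coordinate of $w(x)$ is therefore $ca$. Fix an integer $m \geq 2$ with $mc \geq 1$. By Lemma~\ref{lemma: computations},
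\begin{align*}
  w(x)^{m} = \dn{mca} \leq x.
\end{align*}
The inequality $w(x)^{m} \leq x$ thus holds in $\class{V}_{\lambda}$. But $\class{W}$ satisfies $w(x) \approx \e$, so it satisfies $\e \leq x$ and is trivial.

To separate the varieties, consider integers $p, q \geq 2$. For $x = \pair{a}{s}$ we have $x^{p} = \dn{pa}$ and $\mu(x)^{q} = \dn{q \lambda a}$. Thus $\class{V}_{\lambda}$ satisfies $x^{p} \leq \mu(x)^{q}$ if and only if $\lambda \leq p / q$, so $\class{V}_{\lambda}$ determines $\lambda$. The upper bound $2^{\aleph_{0}}$ holds because there are countably many equations.
\end{proof}

Both $\alg{2}$ and $\Z^{-}$ satisfy $\mu(x) \approx \e$, so neither of them generates any of the varieties $\class{V}_{\lambda}$. The lattice operations played no role in the above argument, which therefore also shows that the $\{ \cdot, \to, \e \}$-reducts of the algebras $\alg{A}_{\lambda}$ generate distinct minimal varieties.

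Giving the two factors of a product different weights yields non-commutative examples.

\begin{theorem} \label{thm: noncommutative}
There are $2^{\aleph_{0}}$ non-commutative minimal varieties of integral residuated lattices.
\end{theorem}

\begin{proof}
Let $\alg{A}'_{\lambda}$ have the same lattice and unit as $\alg{A}_{\lambda}$, with the operations
\begin{align*}
  \pair{a}{s} \cdot \pair{b}{t} & := \pair{a + b}{\max (s + b,\ 2a + t,\ \lambda (a + b))}, \\
  \pair{a}{s} \backslash \pair{b}{t} & := \pair{\min (0,\ b - a,\ t - s)}{\min (0,\ t - 2a)}, \\
  \pair{b}{t} / \pair{a}{s} & := \pair{\min (0,\ b - a,\ (t - s)/2)}{\min (0,\ t - a)}.
\end{align*}
The residuals lie in the sector, since $c \leq b - a$ implies $\lambda c \leq t - \lambda a \leq t - a \leq t - 2a$. Both bracketings of $\pair{a}{s} \pair{b}{t} \pair{c}{u}$ have the second coordinate
\begin{align*}
  \max (s + b + c,\ 2a + t + c,\ 2a + 2b + u,\ \lambda (a + b + c)).
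\end{align*}
The unit and residuation laws are checked as in Fact~\ref{fact: cirl}, so $\alg{A}'_{\lambda}$ is an integral residuated lattice. Its operations are continuous and homogeneous.

Products in $\alg{A}'_{\lambda}$ lie below the corresponding products in $\alg{A}_{\lambda}$ and have the same first coordinate. Hence again $\pair{a}{s}^{n} = \dn{na}$ for $n \geq 2$. Direct computation gives
\begin{align*}
  \up{a} \backslash \up{b} & = \up{a \to b}, & \pair{a}{s} \backslash \dn{2a} & = \up{a}, & \up{a} \backslash \pair{a}{s} & = \up{s}, & \up{a - s} \cdot \up{s} & = \pair{a}{s}.
\end{align*}
Lemmas~\ref{lemma: computations} and~\ref{lemma: coordinates} thus hold for $\alg{A}'_{\lambda}$ if its operation $\to$ is read as $\backslash$. The proofs of Lemma~\ref{lemma: dense} and Theorem~\ref{thm: minimal} need nothing further, so the algebras $\alg{A}'_{\lambda}$ generate distinct minimal varieties. These are not commutative: if $\lambda a < s < 0$, then the second coordinate of $\up{s} \cdot \up{a - s}$ is $\max (a - s, 2s, \lambda a) < s$.
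\end{proof}

\section{Finite axiomatizability}

We now determine which of the varieties $\class{V}_{\lambda}$ are finitely based. The question reduces to one about $\ell$-groups with an endomorphism. Let $\alg{R}_{\lambda}$ be the expansion of $\R^{-}$ by the unary operation $a \mapsto \lambda a$, and let $\class{W}_{\lambda}$ be the variety which it generates. Each member of $\class{W}_{\lambda}$ is a pair $\pair{\alg{B}}{\alpha}$ consisting of a CIRL and an admissible map.

\begin{fact} \label{fact: transfer}
If $\pair{\alg{B}}{\alpha} \in \class{W}_{\lambda}$, then $\alg{B}[\alpha] \in \class{V}_{\lambda}$.
\end{fact}

\begin{proof}
The elements of $\alg{B}[\alpha]$ are the pairs $\pair{a}{s \vee \alpha(a)}$ for arbitrary $a, s \in B$, and both coordinates of each operation are given by terms of $\pair{\alg{B}}{\alpha}$. The validity of an equation in $\alg{B}[\alpha]$ is thus equivalent to the validity in $\pair{\alg{B}}{\alpha}$ of two equations, which do not depend on $\pair{\alg{B}}{\alpha}$. If the original equation holds in $\alg{A}_{\lambda}$, then these two hold in $\alg{R}_{\lambda}$, and hence in $\class{W}_{\lambda}$.
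\end{proof}

The next lemma uses two known results. The negative cones of Abelian $\ell$-groups form a finitely based variety of residuated lattices~\cite{bcgjt}. Any two non-zero ordered vector spaces over the same ordered field are elementarily equivalent, in the language of ordered groups with a unary operation for each scalar~\cite[Chapter~1, \S7]{vdd}.

\begin{lemma} \label{lemma: w finitely based}
If $\lambda$ is algebraic, then $\class{W}_{\lambda}$ is finitely based.
\end{lemma}

\begin{proof}
Let $P$ be an irreducible integer polynomial with $P(\lambda) = 0$. Choose integers $p, q \geq 0$ and $n \geq 1$ such that $\lambda$ is the only root of $P$ in $[p/n, q/n]$. Finitely many equations express that $\alg{B}$ is the negative cone of an Abelian $\ell$-group $\alg{G}$ and that $\alpha$ is admissible. In that case $\alpha$ extends uniquely to a group endomorphism $\varphi$ of $\alg{G}$, and $0 \leq \varphi(g) \leq g$ for $g \geq 0$. We further require that
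\begin{align*}
  P(\varphi) = 0 \qquad \text{and} \qquad p g \leq n \varphi(g) \leq q g \text{ for all } g \geq 0.
\end{align*}
These requirements can be stated as equations in $\pair{\alg{B}}{\alpha}$, by replacing $g$ with $-g$ and moving the negative terms of $P$ to the other side. All of our equations hold in $\alg{R}_{\lambda}$. We show that each of their models lies in $\class{W}_{\lambda}$.

The $\ell$-group $\alg{G}$ is a subdirect product of totally ordered groups. Each $\ell$-ideal of $\alg{G}$ is invariant under $\varphi$, being convex and generated by its positive elements. The above properties of $\varphi$ pass to quotients and to divisible hulls. We may therefore assume that $\alg{G}$ is non-zero, totally ordered, and divisible. It is then a vector space over the field $\Q(\lambda)$, with $\lambda$ acting as $\varphi$.

Consider $g > 0$ and let $C$ be the convex subgroup generated by $g$. By H\"{o}lder's theorem there is an order-preserving homomorphism $\nu\colon C \to \R$ with $\nu(g) = 1$, and each order-preserving homomorphism $C \to \R$ is determined by its value at $g$. Hence $\nu \circ \varphi = \beta \nu$ on $C$, where $\beta := \nu(\varphi(g))$. It follows that $P(\beta) = 0$ and $p \leq n \beta \leq q$, so $\beta = \lambda$. If $Q$ is a rational polynomial with $Q(\lambda) > 0$, then $\nu(Q(\varphi)(g)) = Q(\lambda) > 0$, and thus $Q(\varphi)(g) > 0$.

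This shows that $\alg{G}$ is an ordered vector space over the ordered subfield $\Q(\lambda)$ of $\R$. It is therefore elementarily equivalent to $\R$, so $\pair{\alg{B}}{\alpha}$ satisfies all equations valid in $\alg{R}_{\lambda}$.
\end{proof}

\begin{theorem} \label{thm: finite basis}
$\class{V}_{\lambda}$ is finitely based if and only if $\lambda$ is algebraic.
\end{theorem}

\begin{proof}
Suppose that $\lambda$ is algebraic. Given any CIRL $\alg{A}$, define an algebra $\pair{\alg{B}}{\alpha}$ on the set $\{ \gamma(x) \mid x \in A \}$ as follows. Its constant is $\gamma(\e) = \e$, its binary operations are $\gamma(x \ast y)$ for ${\ast} \in \{ \wedge, \vee, \cdot, \to \}$, and $\alpha(x) := \gamma(\mu(x))$. Consider the following conditions on $\alg{A}$:
\begin{enumerate}[(a)]
\item $\pair{\alg{B}}{\alpha} \in \class{W}_{\lambda}$,
\item the map $x \mapsto \pair{\gamma(x)}{\gamma(\delta(x))}$ is a homomorphism from $\alg{A}$ into $\alg{B}[\alpha]$,
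\item $x = (\gamma(\delta(x)) \to \gamma(x)) \cdot \gamma(\delta(x))$ for all $x \in A$.
\end{enumerate}
They amount to finitely many equations in $\alg{A}$. For (a), take the basis given by Lemma~\ref{lemma: w finitely based}, unfold the operations, and substitute $\gamma(x)$ for each variable $x$. For (b), one inequality says that the values of the map lie in $\alg{B}[\alpha]$, and two equations per operation say that the operation is preserved.

If $\alg{A} = \alg{A}_{\lambda}$, then by Lemma~\ref{lemma: coordinates} the map $a \mapsto \up{a}$ is an isomorphism from $\alg{R}_{\lambda}$ onto $\pair{\alg{B}}{\alpha}$, the map in (b) is $\pair{a}{s} \mapsto \pair{\up{a}}{\up{s}}$, and all three conditions hold. Conversely, let $\alg{A}$ satisfy these conditions. The homomorphism in (b) is injective by (c), and $\alg{B}[\alpha] \in \class{V}_{\lambda}$ by (a) and Fact~\ref{fact: transfer}. Hence $\alg{A} \in \class{V}_{\lambda}$. Together with the axioms of CIRLs, we have obtained a finite basis.

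Now suppose that $\lambda$ is transcendental and that $\Sigma$ is a finite set of equations valid in $\alg{A}_{\lambda}$. The set of all $\kappa \in (0,1/2]$ such that $\alg{A}_{\kappa}$ satisfies $\Sigma$ is definable without parameters in the ordered field of reals. By Tarski's quantifier elimination, it is a finite union of algebraic points and of intervals with algebraic endpoints. It therefore contains some $\kappa \neq \lambda$. But $\alg{A}_{\kappa} \notin \class{V}_{\lambda}$ by Theorem~\ref{thm: minimal}, so $\Sigma$ does not axiomatize $\class{V}_{\lambda}$.
\end{proof}

\section{Undecidability of triviality}

In this section we apply the construction to several maps at once. We first need a CIRL on which the translations of the plane change each element only by a bounded factor. Let
\begin{align*}
  H := \{ f\colon \Z^{2} \to \R^{-} \mid 2 f(p) \leq f(q) \text{ for all } p, q \in \Z^{2} \}.
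\end{align*}
The functions in $H$ are bounded. The set $H$ contains the zero function and is closed under pointwise sums, binary meets and joins, and multiplication by positive reals.

\begin{fact}
With the pointwise order and addition, $H$ is the universe of a distributive cancellative CIRL $\alg{H}$.
\end{fact}

\begin{proof}
For a bounded function $g\colon \Z^{2} \to \R^{-}$ let $\sigma(g) := g \wedge \frac{1}{2} \inf g$. Its values lie between $\inf g$ and $\frac{1}{2} \inf g$, so $\sigma(g) \in H$. If $f \in H$ and $f \leq g$, then $2 f(p) \leq g(q)$ for all $p$ and $q$, so $f \leq \sigma(g)$. Thus $\sigma(g)$ is the largest element of $H$ below $g$, and $f \to g := \sigma(0 \wedge (g - f))$ is a residual of addition on $H$. Clearly $f \to (f + g) = g$ for $f, g \in H$.
\end{proof}

Call a map $h\colon H \to H$ \emph{tame} if it preserves $+$, $\wedge$, $\vee$ and satisfies $4f \leq h(f) \leq f/2$ for each $f \in H$. By the definition of $H$, the following maps are tame:
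\begin{enumerate}[(a)]
\item the \emph{translation} by $v \in \Z^{2}$, which sends $f$ to the function $p \mapsto f(p + v)$,
\item the \emph{pattern map} of a function $c\colon \Z^{2} \to \{ 1, 2 \}$, which sends $f$ to the function $p \mapsto c(p) f(0)$.
\end{enumerate}
Finitely many tame maps can be stored at different scales in one truncated Nagata product. They are retrieved by the terms
\begin{align*}
  \eta_{j}(x) := (x^{8} \to x^{2n}) \to x^{n}, \qquad \text{where } n = 16^{j} \text{ and } j \geq 1.
\end{align*}

\begin{lemma} \label{lemma: retrieval}
Let $h_{1}, \dots, h_{k}$ be tame maps. Then the maps $\alpha_{i} := 16^{-i} h_{i}$ are admissible, and for all $\pair{f}{s} \in \alg{H}[\alpha]$ and $1 \leq j \leq k$
\begin{align*}
  \eta_{j}(\pair{f}{s}) = \up{h_{j}(f)}.
\end{align*}
\end{lemma}

\begin{proof}
Recall that all functions involved are non-positive. Admissibility holds because $\alpha_{i}(2f) \geq 8f/16 \geq f$. Let $x := \pair{f}{s}$, $n := 16^{j}$, and $y_{i} := 16^{j - i} h_{i}(f)$. By Lemma~\ref{lemma: computations}, $x^{n} = \pair{nf}{y}$ and $x^{2n} = \pair{2nf}{2y}$. Hence $x^{8} \to x^{2n} = \pair{g}{z}$, where
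\begin{align*}
  g & \leq 8f \to 2nf = (2n - 8) f \leq nf, & z_{i} & = 8f \to 2 y_{i}.
\end{align*}
If $i < j$, then $y_{i} \leq 16 h_{i}(f) \leq 8f$, so $z_{i} \leq y_{i} \to 2 y_{i} = y_{i}$ and $z_{i} \to y_{i} = 0$. If $i \geq j$, then $y_{i} \geq h_{i}(f) \geq 4f$, so $z_{i} = 0$ and $z_{i} \to y_{i} = y_{i}$. Since $g \leq nf \leq y_{i}$ for each $i$, we obtain
\begin{align*}
  \eta_{j}(x) = \pair{g}{z} \to \pair{nf}{y} = \up{y_{j} \wedge \dots \wedge y_{k}}.
\end{align*}
For $i > j$ we have $y_{i} \geq h_{i}(f)/16 \geq f/4 \geq h_{j}(f) = y_{j}$, so this meet equals $h_{j}(f)$.
\end{proof}

Let $u_{1}, u_{2}$ be the standard basis of $\Z^{2}$. A \emph{tiling system} is a non-empty finite set $T$ with two binary relations $R_{1}$ and $R_{2}$. A \emph{tiling} is a map $\tau\colon \Z^{2} \to T$ such that $\pair{\tau(p)}{\tau(p + u_{j})} \in R_{j}$ for all $p \in \Z^{2}$ and $j \in \{ 1, 2 \}$. Berger~\cite{berger} proved that it is undecidable whether a tiling system has a tiling. Myers~\cite{myers}, building on work of Hanf, constructed a tiling system which has a tiling but no computable tiling.

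Given a tiling system $T$, we rename the terms $\eta_{1}, \dots, \eta_{6 + |T|}$ as follows: $S_{v}$ for $v \in \{ \pm u_{1}, \pm u_{2} \}$, then $\hi$ and $\lo$, and finally $C_{t}$ for $t \in T$. Let $\Sigma_{T}$ consist of the following equations, for all $v, w \in \{ \pm u_{1}, \pm u_{2} \}$, $t, t' \in T$, and $j \in \{ 1, 2 \}$:
\begin{enumerate}[(T1)]
\item $x \wedge (y \vee z) \approx (x \wedge y) \vee (x \wedge z)$,
\item $S_{v}(x \wedge y) \approx S_{v}(x) \wedge S_{v}(y)$ and $S_{v}(x \vee y) \approx S_{v}(x) \vee S_{v}(y)$,
\item $S_{v}(\hi(x)) \approx \hi(x)$ and $S_{v}(\lo(x)) \approx \lo(x)$,
\item $S_{v}(S_{w}(x)) \approx S_{w}(S_{v}(x))$ and $S_{v}(S_{-v}(C_{t}(x))) \approx C_{t}(x)$,
\item $\bigvee_{t \in T} C_{t}(x) \approx \hi(x)$,
\item $C_{t}(x) \wedge S_{u_{j}}(C_{t'}(x)) \approx \lo(x)$ whenever $\pair{t}{t'} \notin R_{j}$,
\item $(\hi(x) \to \lo(x))^{2} \leq x$.
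\end{enumerate}

\begin{lemma} \label{lemma: tiling to model}
If $T$ has a tiling, then $\Sigma_{T}$ holds in a non-trivial CIRL.
\end{lemma}

\begin{proof}
Let $\tau$ be a tiling. We assign a tame map to each of our terms. To $S_{v}$ we assign the translation by $v$. To $\hi$ and $\lo$ we assign the pattern maps of the constant functions $1$ and $2$, respectively. To $C_{t}$ we assign the pattern map of the function which is $1$ on $\tau^{-1}(t)$ and $2$ elsewhere. Let $\alg{H}[\alpha]$ be the non-trivial distributive CIRL obtained from these maps in Lemma~\ref{lemma: retrieval}.

The projection onto the first coordinate and the map $f \mapsto \up{f}$ are lattice homomorphisms. By Lemma~\ref{lemma: retrieval}, it thus suffices to verify (T2)--(T6) for the tame maps on $H$. For (T2)--(T4) this is clear. Equation (T5) holds because each point $p$ carries some tile $t$, where the corresponding function takes the value $f(0) \geq 2 f(0)$. Equation (T6) holds because at each point $p$ either $\tau(p) \neq t$ or $\tau(p + u_{j}) \neq t'$, so one of the two functions takes the value $2 f(0)$.

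It remains to check (T7). Let $x = \pair{f}{s}$ and let $g$ be the constant function with the value $f(0)$. Then $\hi(x) \to \lo(x) = \up{g} \to \up{2g} = \up{g}$. The square of this element is $\dn{2g}$, which lies below $x$ because $2g \leq f$.
\end{proof}

\begin{lemma} \label{lemma: model to tiling}
Let $\class{V}$ be a non-trivial variety of CIRLs which satisfies $\Sigma_{T}$. Then $T$ has a tiling which is computable relative to the equational theory of $\class{V}$.
\end{lemma}

\begin{proof}
All terms in this proof are in the single variable $x$, which we suppress. For $p \in \Z^{2}$ let $C_{t,p}$ be the result of applying to $C_{t}$ a sequence of terms $S_{v}$ whose indices add up to $p$. By (T4), this term does not depend on the sequence, up to equality in $\class{V}$. Applying such a sequence to both sides of (T5) and (T6) and using (T2) and (T3), we see that $\class{V}$ satisfies
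\begin{align*}
  \bigvee_{t \in T} C_{t,p} & \approx \hi, & C_{t,p} \wedge C_{t', p + u_{j}} & \approx \lo \quad \text{for } \pair{t}{t'} \notin R_{j}.
\end{align*}

Fix a computable enumeration $p_{0}, p_{1}, \dots$ of $\Z^{2}$ without repetitions. We define tiles $\tau(p_{n})$ and terms $m_{n}$ such that $\class{V}$ satisfies $m_{n} \leq \hi$ but not $m_{n} \leq \lo$. We may take $m_{0} := \hi$, since $\hi \leq \lo$ together with (T7) would yield $\e \leq x$. Given $m_{n}$, distributivity shows that $\class{V}$ satisfies
\begin{align*}
  m_{n} \approx \bigvee_{t \in T} (m_{n} \wedge C_{t, p_{n}}).
\end{align*}
There is thus some $t$ for which $m_{n} \wedge C_{t, p_{n}} \leq \lo$ fails in $\class{V}$. Let $\tau(p_{n})$ be the first such $t$ in a fixed ordering of $T$, and let $m_{n+1} := m_{n} \wedge C_{\tau(p_{n}), p_{n}}$.

The map $\tau$ is computable relative to the equational theory of $\class{V}$. It is a tiling: if $\pair{\tau(p)}{\tau(p + u_{j})} \notin R_{j}$, then $\class{V}$ would satisfy $m_{n} \leq \lo$ for all large enough $n$.
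\end{proof}

\begin{theorem} \label{thm: undecidable}
It is undecidable whether a finite set of equations holds in some non-trivial CIRL.
\end{theorem}

\begin{proof}
The set $\Sigma_{T}$ is computable from $T$. By Lemmas~\ref{lemma: tiling to model} and~\ref{lemma: model to tiling}, it holds in some non-trivial CIRL if and only if $T$ has a tiling. Berger's theorem now applies.
\end{proof}

\begin{theorem} \label{thm: essentially undecidable}
There is a non-trivial finitely based variety of CIRLs all of whose non-trivial subvarieties have undecidable equational theories. None of its minimal subvarieties is recursively axiomatizable.
\end{theorem}

\begin{proof}
Take the variety of CIRLs axiomatized by $\Sigma_{T}$, where $T$ is the tiling system of Myers. The first claim follows from Lemmas~\ref{lemma: tiling to model} and~\ref{lemma: model to tiling}. For the second, an equation fails in a minimal variety exactly when adding it to the axioms allows us to derive $x \approx y$. If the variety is recursively axiomatizable, then both its valid and its invalid equations are recursively enumerable, so its equational theory is decidable.
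\end{proof}

An \emph{$\mathrm{FL}_{\mathrm{ew}}$-algebra} is a CIRL with a least element named by a constant $\bot$. Among these algebras triviality is easy to decide, since Boolean algebras form the only minimal variety. Theorem~\ref{thm: undecidable} shows that undecidability appears one level higher.

\begin{theorem} \label{thm: classical}
It is undecidable whether a finite set of equations axiomatizes Boolean algebras relative to $\mathrm{FL}_{\mathrm{ew}}$-algebras.
\end{theorem}

\begin{proof}
Write $\neg x := x \to \bot$. Given a finite set $\Sigma$ of equations in the signature of CIRLs, let $\Sigma^{*}$ consist of $\neg x \vee \neg \neg x \approx \e$ and of the equations in $\Sigma$ with each variable $x$ replaced by $\neg \neg x \to x$.

For a CIRL $\alg{B}$, let $\alg{B}_{\bot}$ be the $\mathrm{FL}_{\mathrm{ew}}$-algebra obtained by adding a new absorbing least element. It satisfies $\neg x \vee \neg \neg x \approx \e$. The term $\neg \neg x \to x$ fixes each element of $B$ and sends $\bot$ to $\e$. Thus $\alg{B}_{\bot}$ satisfies $\Sigma^{*}$ if and only if $\alg{B}$ satisfies $\Sigma$.

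Every subdirectly irreducible model of $\Sigma^{*}$ has this form. Indeed, the unit of a subdirectly irreducible $\mathrm{FL}_{\mathrm{ew}}$-algebra is join irreducible~\cite{gjko}, so $\neg a = \bot$ for each $a \neq \bot$. The elements other than $\bot$ therefore form an upset closed under products, and hence a CIRL. Finally, $\alg{B}_{\bot}$ is Boolean exactly when $\alg{B}$ is trivial. It follows that $\Sigma^{*}$ axiomatizes Boolean algebras if and only if $\Sigma$ holds in no non-trivial CIRL.
\end{proof}

One question which our methods leave open concerns the lattice operations. Theorem~\ref{thm: minimal} does not need them, but Lemma~\ref{lemma: model to tiling} relies on meets, joins, and distributivity. We do not know whether Theorem~\ref{thm: undecidable} remains true for equations in the signature $\{ \cdot, \to, \e \}$.

\end{document}
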